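# Integral period relations for quaternionic Hilbert modular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomological periods of a Hilbert modular form are expected to agree, up to $p$-adic units, with the periods of its motive. We prove this for the product over all the forms of a given level on a compact quaternionic Shimura variety. We obtain:

– Oda's relations between the periods of different signs, in all even weights and at every odd prime;

– in weight two, the equality with the Néron periods of Jacobians of Shimura curves, away from the level and from a finite set of primes which does not depend on the level.

No assumption is made on the Galois representations modulo $p$. The torsion of the cohomology enters both formulas as an explicit factor.

## Introduction

Let $F$ be a totally real field of degree $d\ge2$, with set of real places $J_F$ and ring of adèles $\mathbb A$.

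Dimitrov [Di] detects the congruence primes of a Hilbert newform $f$ by its adjoint $L$-value divided by two periods $\Omega_f^\pm$. He asks whether these are the periods of the Bloch–Kato conjecture. The periods $\Omega_f^\pm$ are defined by the middle cohomology of a variety of dimension $d$, whereas the motive of $f$ is cut out of a Shimura curve, and no correspondence between the two varieties is known. Up to rational factors, the expected relations are conjectures of Oda [Od], Shimura [Sh] and Yoshida [Yo1].

We prove the integral form of these relations for determinants. This falls short of a full answer in two ways. We obtain the product of the relations over the forms of a given level, and we cannot separate the individual forms. We also treat only compact varieties.

### 0.1. The periods.

Let $B$ be a quaternion division algebra over $F$, split at a non-empty set $S=S_B\subset J_F$ of $s$ real places. Let $X_K$ be the Shimura variety of $B^\times/F^\times$ of torsion free level $K$. Let $\mathcal O\subset\mathbb R$ be a principal coefficient ring containing $\frac12$, and let $L$ be an $\mathcal O$-lattice in the local system of weight $k$ (see §1.1).

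The partial complex conjugations split $H^i(X_K,L)$ according to signs $\epsilon\in\{\pm1\}^S$. Let $\bar H^i$ be the quotient of $H^i(X_K,L)$ by the classes made from Chern classes, which exist only in weight two. The projection of $\bar H^{s,\epsilon}\otimes\mathbb C$ to the space of antiholomorphic forms is an isomorphism. Let $c^\epsilon(X_K)$ be the absolute value of its determinant, for an integral basis of the source and a fixed basis of the target. Put
$$t^\epsilon(X_K)=\prod_i\big[\bar H^{i,\epsilon}_{\rm tors}\big]^{(-1)^{i-s}},\qquad P^\epsilon(X_K)=c^\epsilon(X_K)/t^\epsilon(X_K)\in\mathbb R^\times/\mathcal O^\times,$$
where $[\,\cdot\,]$ denotes a generator of the Fitting ideal.

In the absence of congruences, $c^\epsilon(X_K)^{-1}$ is the product over the eigenforms of the quaternionic analogues of the periods of [Di, §4.2].

### 0.2. Cohomological results.

Let $v\in S$ and suppose $\epsilon_v=1$. Let $\epsilon'$ be obtained from $\epsilon$ by changing the sign at $v$, and put
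$$\tau_v(X_K)=P^\epsilon(X_K)/P^{\epsilon'}(X_K).$$
This ratio does not depend on the basis of antiholomorphic forms. It is an invariant of the integral Hodge structure with its partial conjugations.

We say that levels on two quaternion algebras *match* if they select the same automorphic representations (see Def. 1.2). For example, if the two algebras ramify at the same finite places, every level matches itself.

**Theorem A** (Thm. 3.3). *In any even weight, $\tau_v(X_K)\in\mathbb R^\times/\mathcal O^\times$ is independent of the lattice $L$ and of the signs $\epsilon_w$, $w\neq v$. It takes the same value for matching levels on any two quaternion division algebras split at $v$.*

Hence $P^\epsilon=P^{(-,\dots,-)}\prod_{\epsilon_v=1}\tau_v$. When a Shimura curve with matching level is available at $v$, the factor $\tau_v$ is computed on that curve. The theorem applies at every odd prime, including Eisenstein primes and primes dividing the level or the discriminant of $F$.

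### 0.3. Arithmetic results.

Now take parallel weight two and $B$ totally indefinite, so that $X_K$ has dimension $d$ and is defined over $\mathbb Q$. If $d$ is odd, let $C_K/F$ be the Shimura curve with the same finite ramification and the same level. If $d$ is even, $C_K$ is a formal difference of Shimura curves which represents a new part (see §4.1).

Fix a level $K_0$. We consider the open subgroups $K\subset K_0$ which agree with $K_0$ away from an integer $N$, and we take $\mathcal O=\mathbb Z[1/N]$. For $Z=X_K$ or $C_K$, use the basis of antiholomorphic forms given by the canonical integral model $\mathcal Z$, and put
$$\Omega^\epsilon(Z)=P^\epsilon(Z)\prod_q\big[H^q(\mathcal Z,\mathscr O_{\mathcal Z})_{\rm tors}\big]^{(-1)^{q-\dim Z}}.$$
For $C_K$ the sign $\epsilon_v$ is imposed on the complex curve attached to $v$.

**Theorem B** (Thm. 4.4). *There is an integer $N_0$, depending only on $B$ and $K_0$, with the following property. For all multiples $N$ of $N_0$, all $K$ as above and all $\epsilon\in\{\pm1\}^{J_F}$, the quotient*
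$$\Omega^\epsilon(X_K)/\Omega^\epsilon(C_K)$$
*is an algebraic number, and it is a unit at all primes not dividing $N$.*

Algebraicity alone would give an exceptional set of primes varying with $K$. The content of the theorem is that $N_0$ does not vary.

**Corollary 0.1.** *Let $d$ be odd. Let $J$ be the Jacobian of $C_K$, of dimension $g$, and let $\Omega^\epsilon_J$ be its Néron period of sign $\epsilon$ (see §4.4). Suppose that $p$ divides neither $N$, nor the Euler characteristics of the components of $C_K(\mathbb C)$, nor the orders of the torsion groups of $X_K$ occurring above. Then $(2\pi)^{dg}c^\epsilon(X_K)/\Omega_J^\epsilon$ is an algebraic number which is a unit at all primes above $p$.*

### 0.4. The method and earlier work.

The Cheeger–Müller theorem and the arithmetic Riemann–Roch theorem express the covolumes of the Betti and coherent lattices through spectra of Laplacians. After cancellation, only the forms which are of Maass type at a single real place survive. They contribute one factor for each place, and the Jacquet–Langlands correspondence shows that this factor does not depend on the quaternion algebra.

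The use of the Jacquet–Langlands correspondence together with the Cheeger–Müller theorem is due to Calegari and Venkatesh [CV], for hyperbolic 3-manifolds; see also Lipnowski [Li]. Freixas i Montplet and Sankaran [FS] compared the holomorphic analytic torsion of twisted Hilbert modular surfaces with that of Shimura curves, in order to relate arithmetic intersection numbers. For $d=2$, formula (2.3) below and its combination with Riemann–Roch are essentially theirs.

Up to algebraic numbers, Harris [Ha] factorized Petersson norms over the real places, and we use his theorem in §4.3. Yoshida [Yo2] factorized the periods of Hilbert modular forms of weights at least 3. Ichino and Prasanna formulated an integral conjecture for Petersson norms [IP1], and compared the Hodge structures attached to algebras split at the *same* real places [IP2]. Guitart and Molina [GM] gave partial evidence for Oda's conjecture. Integral relations for base change are studied in [TU].

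The new ingredients here are the torsion twisted by a sign at each real place, which gives Theorem A, and the uniformity in the level in Theorem B.

## 1. Quaternionic Shimura varieties and their periods.

### 1.1. Varieties and local systems.

Let $G=B^\times/F^\times$, viewed as an algebraic group over $F$. Let $\nu$ be the reduced norm and $D_B$ the set of finite places where $B$ ramifies. For $w\in J_F$ let $K_w$ be a maximal compact subgroup of $G(F_w)$. Thus $K_w=\mathrm{PO}_2(\mathbb R)$ if $w\in S$, and $K_w=G(F_w)$ otherwise.

All our levels $K\subset G(\mathbb A_f)$ are compact open subgroups satisfying

**(NT)** the projection of $K$ to $G(F_u)$ is torsion free for some finite place $u\notin D_B$.

Put
$$X_K=G(F)\backslash(\mathbb C\smallsetminus\mathbb R)^S\times G(\mathbb A_f)/K.$$
This is a compact Kähler manifold for the product of the Poincaré metrics of curvature $-1$. The isometries $\iota_w:z_w\mapsto\bar z_w$ generate a group $W\simeq\{\pm1\}^S$. By **(NT)**, $W$ acts freely, so
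$$Y_K=X_K/W=G(F)\backslash G(\mathbb A)/K_\infty K$$
is a closed manifold, possibly non-orientable. A sign $\epsilon$ is a character of $W$, hence a local system of rank one on $Y_K$.

A weight is a family $k=(k_w)_{w\in J_F}$ of even integers $\ge2$. Let $E\subset\mathbb R$ be a number field containing the conjugates of $F$, and let $\mathcal O$ be a principal subring with fraction field $E$ which contains $\frac12$. The main example is the local ring of $E$ at a prime of odd residue characteristic.

Let $V_w$ be the space of harmonic polynomials of degree $k_w/2-1$ on the trace zero part of $B\otimes_{F,w}E$. The representation $\bigotimes_wV_w$ of $G(F)$ defines a local system on $Y_K$, and $L$ denotes any locally constant $\mathcal O$-lattice in it. We give $L\otimes\mathbb R$ the usual admissible metric [BW, II.2]. Since $G(F\otimes\mathbb R)$ acts with determinant $\pm1$, the induced metric on $\det(L\otimes\mathbb R)$ is flat.

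In parallel weight two we always take $L=\mathcal O$, and we allow $E=\mathbb Q$. As 2 is invertible,
$$H^i(X_K,L)^\epsilon=H^i(Y_K,L\otimes\epsilon).$$

### 1.2. Volumes.

Let $M$ be a finitely generated $\mathcal O$-module with a Euclidean structure on $M\otimes_{\mathcal O}\mathbb R$. If $(e_j)$ is a basis of $M$ modulo torsion, put
$$R(M)=\|\wedge_je_j\|,\qquad\operatorname{vol}(M)=R(M)/[M_{\rm tors}]\quad\text{in }\mathbb R^\times/\mathcal O^\times.$$
Then $\operatorname{vol}(M)$ is the norm of a generator of the determinant line of $M$. It is therefore multiplicative in short exact sequences, for the induced and quotient metrics.

For a graded module put $\operatorname{vol}(M^\bullet)=\prod_i\operatorname{vol}(M^i)^{(-1)^i}$. Cohomology groups always carry the $L^2$-metric of harmonic forms.

### 1.3. Automorphic decomposition.

The automorphic representations $\sigma$ of $G(\mathbb A)$ occur with multiplicity one and are of two kinds [JL].

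- The characters $\chi\circ\nu$, one for each Hecke character $\chi$ of $F$ with $\chi^2=1$.
- The transfers of the cuspidal representations of $\mathrm{PGL}_2(\mathbb A)$ which are square integrable at the places where $B$ ramifies. Their components at $w\in S$ are infinite-dimensional.

The forms on $Y_K$ with values in $L\otimes\epsilon\otimes\mathbb C$ decompose as the Hilbert sum of the finite-dimensional complexes
$$\sigma_f^K\otimes\bigotimes_{w\in J_F}C_w^\bullet,\qquad C_w^i=\operatorname{Hom}_{K_w}(\wedge^i\mathfrak p_w,\ \sigma_w\otimes V_w\otimes\epsilon_w).\tag{1.1}$$
Here $\mathfrak p_w$ is the tangent space of $G(F_w)/K_w$, and $\epsilon_w$ is omitted if $w\notin S$. Write $\mathcal D_l$ for the discrete series of weight $l$. We use the following standard facts [BW, II and VII].

**(a)** If $w\notin S$, then $C_w^\bullet$ is zero unless $\sigma_w$ is the transfer $V_w$ of $\mathcal D_{k_w}$. In that case it is a line in degree 0.

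**(b)** If $w\in S$, then $C_w^\bullet$ is acyclic except in two cases. If $\sigma_w=\mathcal D_{k_w}$, its cohomology is a line in degree 1. If $k_w=2$ and $\sigma_w$ is a character, its cohomology is a line in degree 0 or 2.

**(c)** (Kuga's lemma.) The Laplacian acts on (1.1) by the scalar $\sum_{w\in S}\lambda(\sigma_w)$. The number $\lambda(\sigma_w)$ depends only on $\sigma_w$ and $k_w$, and it vanishes in the two cases of (b).

### 1.4. Definition of the periods.

In parallel weight two, let $e_w\in H^2(X_K,\mathbb Z)$ be the first Chern class of the cotangent line bundle in the direction $w$. Its harmonic representative has constant norm $1/2\pi$. It changes sign under $\iota_w$ and is fixed by the other involutions. Put
$$U^\bullet=\bigoplus_{I\subset S}\Big(\prod_{w\in I}e_w\Big)H^0(X_K,\mathcal O)\ \subset\ H^\bullet(X_K,\mathcal O).$$
This is a lattice in the part of the cohomology coming from characters. In the other weights put $U^\bullet=0$.

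Let $\bar H^i=H^i(X_K,L)/U^i$. By (a) and (b), $\bar H^i$ is torsion for $i\ne s$, and
$$\bar H^s\otimes\mathbb C=\bigoplus_\sigma\sigma_f^K\otimes\bigotimes_{w\in S}(\ell_w\oplus\bar\ell_w).$$
Here $\sigma$ runs over the transfers of cuspidal representations of weight $k$. The holomorphic line $\ell_w$ and the antiholomorphic line $\bar\ell_w$ are orthogonal, and $\iota_w$ exchanges them.

It follows that the projection of $\bar H^{s,\epsilon}\otimes\mathbb C$ to the antiholomorphic part is bijective and multiplies norms by $2^{-s/2}$. If $b_1,\dots,b_g$ is the chosen basis of that part, then
$$c^\epsilon(X_K)=2^{-sg/2}\frac{R(\bar H^{s,\epsilon})}{\|\wedge_jb_j\|},\qquad P^\epsilon(X_K)=2^{-sg/2}\,\frac{\operatorname{vol}(\bar H^{\bullet,\epsilon})^{(-1)^s}}{\|\wedge_jb_j\|}.\tag{1.2}$$

### 1.5. Matching levels.

**Definition 1.1.** A *virtual level* is a formal sum $K=\sum n_jK_j$ with $n_j\in\mathbb Z$. For a cuspidal representation $\sigma$ of $\mathrm{PGL}_2(\mathbb A)$ put
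$$m_K(\sigma)=\sum_jn_j\dim(\sigma_f^B)^{K_j},$$
where $\sigma_f^B$ is the transfer of $\sigma_f$ to $G(\mathbb A_f)$, or zero if there is none. Define $m_K(\chi)$ in the same way, using $\chi\circ\nu$.

Periods and volumes are extended to virtual levels multiplicatively. Dimensions and zeta functions are extended additively.

**Definition 1.2.** Virtual levels $K$ for $B$ and $K'$ for $B'$ *match* if

**(M)** $\quad m_K(\sigma)=m_{K'}(\sigma)$ for all cuspidal $\sigma$, and $(-1)^sm_K(\chi)=(-1)^{s'}m_{K'}(\chi)$ for all $\chi$.

**Lemma 1.3.** (i) *If $D_B=D_{B'}$, every level matches itself.*

(ii) *Suppose $D_B=D_{B'}\sqcup\{\mathfrak q\}$. Let $K=K_{\mathfrak q}K^{\mathfrak q}$, where $K_{\mathfrak q}$ is the image of the units of the maximal order. Let $\mathcal I\subset\mathcal K=\mathrm{PGL}_2(\mathfrak o_{\mathfrak q})$ be an Iwahori subgroup. Then $K$ matches $(\mathcal IK^{\mathfrak q})-2(\mathcal KK^{\mathfrak q})$.*

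**Proof :** A quaternion algebra ramifies at an even number of places. So $s-s'$ is even in (i), which proves (i), and it is odd in (ii).

Let $\rho$ be an irreducible representation of $\mathrm{PGL}_2(F_{\mathfrak q})$. The number $\dim\rho^{\mathcal I}-2\dim\rho^{\mathcal K}$ equals $1$ if $\rho$ is an unramified twist of the Steinberg representation, $-1$ if $\rho$ is an unramified character, and $0$ otherwise. The representations of $G(F_{\mathfrak q})$ with $K_{\mathfrak q}$-fixed vectors are the unramified characters. These are the transfers of the unramified twists of the Steinberg representation. This gives (ii). $\square$

## 2. The spectra of the Laplacians.

Let $\zeta_i^\epsilon(z)=\sum\lambda^{-z}$, where $\lambda$ runs over the non-zero eigenvalues of the Laplacian on $i$-forms on $Y_K$ with values in $L\otimes\epsilon\otimes\mathbb R$. This series converges absolutely for $\operatorname{Re}z\gg0$ and has a meromorphic continuation which is regular at 0. Put
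$$Z^\epsilon(z)=\sum_i(-1)^i\,i\,\zeta^\epsilon_i(z),\qquad T^\epsilon=\exp\big(\tfrac12(Z^\epsilon)'(0)\big).$$
Define $Z^{\rm hol}$ and $T^{\rm hol}$ in the same way from the Dolbeault Laplacian on the $(0,q)$-forms on $X_K$.

For a polynomial $Q$ put $\partial Q=-Q'(-1)$, so that $\partial(\sum a_ix^i)=\sum(-1)^iia_i$. Then
$$\partial(Q_1Q_2)=(\partial Q_1)\,Q_2(-1)\qquad\text{if }Q_1(-1)=0.\tag{2.1}$$
Let $Q_w^{\epsilon_w}(x)=\sum_i\dim C_w^i\,x^i$. By (c), a representation $\sigma$ with non-zero eigenvalue contributes to $Z^\epsilon(z)$ the term
$$\dim\sigma_f^K\cdot\partial\Big(\prod_wQ_w^{\epsilon_w}\Big)\cdot\Big(\sum_{w\in S}\lambda(\sigma_w)\Big)^{-z}.$$

### 2.1. Changing one sign.

**Proposition 2.1.** *Let $\epsilon_v=1$, and let $\epsilon'$ differ from $\epsilon$ exactly at $v$. Then $(-1)^s(Z^\epsilon-Z^{\epsilon'})$ is independent of the $\epsilon_w$, $w\ne v$. It is the same for matching virtual levels on algebras split at $v$.*

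**Proof :** The number $Q_w^{\epsilon_w}(-1)$ is the Euler characteristic of $C_w^\bullet$. By (b) it does not depend on $\epsilon_w$. Hence $Q_v^+-Q_v^-$ vanishes at $-1$. Put $\delta(\sigma_v)=\partial(Q_v^+-Q_v^-)$, which depends only on $\sigma_v$ and $k_v$. By (2.1), the coefficient of $\sigma$ in $Z^\epsilon-Z^{\epsilon'}$ is
$$\dim\sigma_f^K\cdot\delta(\sigma_v)\prod_{w\ne v}Q_w^{\epsilon_w}(-1).$$

We evaluate the last product by (a) and (b).

- If $\sigma$ is infinite-dimensional, the product vanishes unless $\sigma$ comes from a cuspidal representation with component $\mathcal D_{k_w}$ at every $w\neq v$. It then equals $(-1)^{s-1}$.
- If $\sigma$ is a character, the product vanishes unless $k_w=2$ for every $w\ne v$. It then equals $1$.

In both cases the eigenvalue is $\lambda(\sigma_v)$, by (c). Therefore
$$(-1)^s(Z^\epsilon-Z^{\epsilon'})(z)=-\sum_\sigma m_K(\sigma)\frac{\delta(\sigma_v)}{\lambda(\sigma_v)^z}+\sum_\chi(-1)^sm_K(\chi)\frac{\delta(\chi_v)}{\lambda(\chi_v)^z}.$$
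The first sum is over the cuspidal representations of $\mathrm{PGL}_2(\mathbb A)$ with $\sigma_w=\mathcal D_{k_w}$ for all $w\ne v$. The second sum is present only if $k_w=2$ for all $w\neq v$. Terms with $\lambda=0$ are omitted. The right hand side depends on $B$ and $K$ only through the numbers occurring in **(M)**. $\square$

### 2.2. Weight two.

Let $\mathcal M_v$ be the set of cuspidal representations $\sigma$ of $\mathrm{PGL}_2(\mathbb A)$ such that $\sigma_w=\mathcal D_2$ for $w\ne v$ and $\sigma_v$ has a vector of weight 0. Let $\operatorname{sgn}(\sigma_v)=\pm1$ be the action of a reflection on this vector. We have $\lambda(\sigma_v)>0$. Put
$$\zeta_v(z)=\sum_{\sigma\in\mathcal M_v}\frac{m_K(\sigma)}{\lambda(\sigma_v)^z},\qquad\xi_v(z)=\sum_{\sigma\in\mathcal M_v}\frac{\operatorname{sgn}(\sigma_v)\,m_K(\sigma)}{\lambda(\sigma_v)^z}.$$

**Proposition 2.2.** *In parallel weight two,*
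$$(-1)^sZ^\epsilon(z)=\sum_{v\in S}\epsilon_v\,\xi_v(z),\tag{2.2}$$
$$(-1)^sZ^{\rm hol}(z)=2^z\sum_{v\in S}\zeta_v(z).\tag{2.3}$$

**Proof :** Characters have eigenvalue zero and do not contribute. Let $\sigma$ be infinite-dimensional and $w\in S$. Only the weights $0$ and $\pm2$ of $\sigma_w$ occur in $C_w^\bullet$. So $Q_w^{\epsilon_w}=0$ if $\sigma_w=\mathcal D_l$ with $l>2$, and $Q_w^{\epsilon_w}=x$ if $\sigma_w=\mathcal D_2$. In the remaining case $\sigma_w$ contains each even weight once, and
$$Q_w^{\epsilon_w}=\begin{cases}1+x&\text{if }\epsilon_w\operatorname{sgn}(\sigma_w)=1,\\ x+x^2&\text{if }\epsilon_w\operatorname{sgn}(\sigma_w)=-1.\end{cases}$$
These two polynomials vanish at $-1$, and $\partial Q_w^{\epsilon_w}=-\epsilon_w\operatorname{sgn}(\sigma_w)$.

A non-zero eigenvalue requires at least one place of the last kind. By (2.1), a non-zero coefficient allows at most one. If $v$ is that place, then $\sigma$ comes from $\mathcal M_v$, by (a), and
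$$\partial\Big(\prod_wQ_w^{\epsilon_w}\Big)=(-1)^s\epsilon_v\operatorname{sgn}(\sigma_v).$$
This proves (2.2).

For the $(0,q)$-forms on $X_K$, the local polynomials in the same three cases are $0$, $x$ and $1+x$. The Dolbeault Laplacian is half the de Rham Laplacian. The same argument gives (2.3). $\square$

## 3. Betti cohomology and Oda's relations.

### 3.1. The Cheeger–Müller theorem.

**Theorem 3.1** (Cheeger [Ch], Müller [Mü], Bismut–Zhang [BZ, Thm. 0.2]). *Let $Y$ be a closed Riemannian manifold with connected components $Y_j$, and choose $y_j\in Y_j$. Let $M$ be a local system of free $\mathcal O$-modules of finite rank. Suppose that $M\otimes\mathbb R$ has a metric which induces a flat metric on its determinant, and let $T$ be defined as in §2. Then*
$$\operatorname{vol}(H^\bullet(Y,M))=T\cdot\prod_j\operatorname{vol}(M_{y_j})^{\chi(Y_j)}\quad\text{in }\mathbb R^\times/\mathcal O^\times.$$

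This is the equality of the Ray–Singer and Reidemeister metrics, evaluated on a generator of the determinant of the integral cochain complex. The version of [BZ] holds in every dimension and does not require an orientation.

Apply it to $L\otimes\epsilon$ on $Y_K$. The fibres of this local system do not depend on $\epsilon$, and pulling back to $X_K$ multiplies all norms by $2^{s/2}$. Hence
$$\operatorname{vol}(H^\bullet(X_K,L)^\epsilon)=\kappa\,T^\epsilon,\tag{3.1}$$
where $\kappa$ is independent of $\epsilon$. In parallel weight two, $\kappa$ is a power of $\sqrt2$.

### 3.2. The Chern classes.

For $w\in S$ and $e=\pm1$ put $a_w(e)=\sum m_K(\chi)$, the sum being over the $\chi$ with $\chi_w(-1)=-e$. By **(M)**, the number $(-1)^sa_w(e)$ is the same for matching levels.

**Lemma 3.2.** *In parallel weight two,*
$$\operatorname{vol}(U^{\bullet,\epsilon})=\operatorname{vol}(H^0(X_K,\mathcal O))\cdot(2\pi)^{-\sum_{w\in S}a_w(\epsilon_w)}.$$

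**Proof :** For a sign $\eta$ let $I(\eta)=\{w:\eta_w=-\epsilon_w\}$. Then $U^{\bullet,\epsilon}$ lies in even degrees, and it is the orthogonal sum over $\eta$ of the modules
$$\Big(\prod_{w\in I(\eta)}e_w\Big)H^0(X_K,\mathcal O)^\eta.$$
Multiplication by this product of Chern classes multiplies norms by $(2\pi)^{-|I(\eta)|}$. The $K$-invariant characters $\chi\circ\nu$ form a basis of $H^0(X_K,\mathbb C)$, and $\iota_w$ acts on $\chi\circ\nu$ by $\chi_w(-1)$. Hence
$$\sum_\eta|I(\eta)|\operatorname{rank}H^0(X_K,\mathcal O)^\eta=\sum_wa_w(\epsilon_w).\qquad\square$$

### 3.3. Proof of Theorem A.

**Theorem 3.3** (Theorem A). *The element $\tau_v(X_K)\in\mathbb R^\times/\mathcal O^\times$ is independent of $L$ and of the $\epsilon_w$, $w\ne v$. It is the same for matching virtual levels on algebras split at $v$. In parallel weight two,*
$$\tau_v(X_K)=\exp(\xi_v'(0))\cdot(2\pi)^{(-1)^s(a_v(1)-a_v(-1))}.$$

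**Proof :** By (1.2), the multiplicativity of volumes and (3.1),
$$\tau_v(X_K)=\left(\frac{\operatorname{vol}(\bar H^{\bullet,\epsilon})}{\operatorname{vol}(\bar H^{\bullet,\epsilon'})}\right)^{(-1)^s}=\left(\frac{T^\epsilon}{T^{\epsilon'}}\right)^{(-1)^s}\left(\frac{\operatorname{vol}(U^{\bullet,\epsilon'})}{\operatorname{vol}(U^{\bullet,\epsilon})}\right)^{(-1)^s}.$$
The first factor does not involve $L$, and it has the required invariance by Prop. 2.1. The second factor is 1 except in parallel weight two. In that weight, Lemma 3.2 shows that it is the stated power of $2\pi$, which is invariant by **(M)**. The explicit formula then follows from (2.2). $\square$

**Remark 3.4.** No Shimura curve is needed here. The theorem also applies when $d\geq4$ is even and $D_B=\varnothing$. The cohomology may then contain forms which occur on no Shimura curve.

## 4. Coherent cohomology and Néron periods.

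In this section the weight is parallel two and $B$ is totally indefinite. Since $B$ is a division algebra, $D_B\ne\varnothing$.

### 4.1. Integral models.

If $d$ is odd, put $D'=D_B$. If $d$ is even, fix $\mathfrak q\in D_B$ and put $D'=D_B\smallsetminus\{\mathfrak q\}$; in this case all levels, including $K_0$, are assumed to have the shape described in Lemma 1.3(ii).

For $v\in J_F$ let $B_v$ be the quaternion algebra with $S_{B_v}=\{v\}$ and $D_{B_v}=D'$. By Lemma 1.3, each $K$ matches a virtual level $K'$ for $B_v$, the same for all $v$.

The canonical model of the Shimura curve of one of the $B_v$ is defined over $F$. Its base change along any $v:F\to\mathbb C$ is the Shimura curve of $B_v$ of the same level [DN], [MS]. Let $C_K$ be this curve, or formal difference of curves, of level $K'$. We regard it as a scheme over $\mathbb Q$, so that $C_K(\mathbb C)=\coprod_vC_{K,v}$. Its $\epsilon$-part in cohomology is the sum of the $\epsilon_v$-parts for the curves $C_{K,v}$.

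These Shimura varieties are of abelian type. By Kisin [Ki] and Lovering [Lo], there is an integer $N_0$, which we take divisible by $2\operatorname{disc}(F)$, with the following property. If $N_0\mid N$ and $K\subset K_0$ agrees with $K_0$ away from $N$, then $X_K$ and the curves making up $C_K$ have smooth projective canonical models $\mathcal X_K$ and $\mathcal C_K$ over $\mathbb Z[1/N]$. These models are finite étale over the corresponding models of level $K_0$. The degree is $[K_0:K]$, by **(NT)**.

We take $\mathcal O=\mathbb Z[1/N]$. For positive real numbers, write $x\approx y$ if some positive integral power of $x/y$ lies in $\mathbb Z[1/N]^\times$. The basis $(b_j)$ of §1.4 is now a basis of $H^s(\mathcal Z,\mathscr O_{\mathcal Z})$ modulo torsion, where $\mathcal Z$ is the model under consideration and $s$ is its relative dimension.

### 4.2. The arithmetic Riemann–Roch theorem.

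The Poincaré metric is invariant under complex conjugation, since antiholomorphic automorphisms of a product of half-planes are isometries. Put
$$\gamma(\mathcal Z)=\operatorname{vol}(H^\bullet(\mathcal Z,\mathscr O_{\mathcal Z}))\big/\,T^{\rm hol}(\mathcal Z(\mathbb C)).$$
This is the Quillen norm of a generator of $\det R\Gamma(\mathcal Z,\mathscr O_{\mathcal Z})$.

**Proposition 4.1.** *If $\varphi:\mathcal Z'\to\mathcal Z$ is finite étale of degree $n$, and $\mathcal Z'$ has the induced metric, then $\gamma(\mathcal Z')\approx\gamma(\mathcal Z)^n$.*

**Proof :** We have $\widehat{CH}{}^1(\mathbb Z[1/N])_{\mathbb Q}=\mathbb R/\sum_{p\mid N}\mathbb Q\log p$. The theorem of Gillet and Soulé [GS, Thm. 7] says that, in this group, $-\log\gamma(\mathcal Z)$ is the arithmetic degree of the direct image of
$$\widehat{\operatorname{Td}}(\overline{T\mathcal Z})\,\big(1-a(R(T\mathcal Z))\big),$$
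where $R$ is their additive characteristic class. Since $\varphi$ is étale and locally isometric, the class for $\mathcal Z'$ is the pullback of the class for $\mathcal Z$. We conclude by the projection formula $\varphi_*\varphi^*=n$.

The volume form of [GS] differs from the Riemannian one by a constant. This changes $\log\gamma$ by a constant multiple of $\chi(\mathscr O_{\mathcal Z})$, which is also multiplied by $n$. $\square$

Put $\Lambda_K^\epsilon=\Omega^\epsilon(X_K)/\Omega^\epsilon(C_K)$.

**Proposition 4.2.** *We have $\Lambda^\epsilon_K\approx\gamma(\mathcal X_K)^{(-1)^{d+1}}/\gamma(\mathcal C_K)$. In particular $\Lambda_K^\epsilon$ is independent of $\epsilon$ up to $\approx$, and*
$$\Lambda_K^\epsilon\approx(\Lambda_{K_0}^\epsilon)^{[K_0:K]}.\tag{4.1}$$

**Proof :** Let $Z$ be $X_K$ or one of the curves. By (1.2) and the definition of $\Omega^\epsilon$,
$$\Omega^\epsilon(Z)^{(-1)^s}\approx\frac{\operatorname{vol}(H^\bullet(Z(\mathbb C),\mathcal O)^\epsilon)}{\operatorname{vol}(U^{\bullet,\epsilon})}\cdot\frac{\operatorname{vol}(H^0(\mathcal Z,\mathscr O_{\mathcal Z}))}{\operatorname{vol}(H^\bullet(\mathcal Z,\mathscr O_{\mathcal Z}))}.$$

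The algebra $H^0(\mathcal Z,\mathscr O_{\mathcal Z})$ is finite étale over $\mathbb Z[1/N]$, so its discriminant is a unit. Its Gram determinant is the absolute value of this discriminant times the product of the volumes of the components of $Z(\mathbb C)$. Hence
$$\operatorname{vol}(H^0(\mathcal Z,\mathscr O_{\mathcal Z}))\approx\operatorname{vol}(H^0(Z(\mathbb C),\mathcal O)).$$

Now (3.1), Lemma 3.2 and Prop. 2.2 give
$$\Omega^\epsilon(Z)\approx\gamma(\mathcal Z)^{(-1)^{s+1}}\prod_{v\in J_F}A_v,$$
where
$$A_v=(2\pi)^{(-1)^sa_v(\epsilon_v)}\exp\Big(\tfrac12\tfrac{d}{dz}\big(\epsilon_v\xi_v(z)-2^z\zeta_v(z)\big)\Big|_{z=0}\Big).$$
For $X_K$, the $d$ factors come from the $d$ places of $S_B$. For a curve, the factor $A_v$ comes from its base change along $v$; applying Prop. 2.2 to this complex curve also shows that $\xi_v$ and $\zeta_v$ are regular at 0.

The formula extends multiplicatively to $C_K$. By **(M)**, each $A_v$ is the same for $X_K$ and for $C_K$. Dividing gives the first assertion, and (4.1) follows from Prop. 4.1. $\square$

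### 4.3. Algebraicity of the constant.

**Theorem 4.3** (Shimura [Sh], Harris [Ha]). *Let $\sigma$ be a cuspidal representation of $\mathrm{PGL}_2(\mathbb A)$ of parallel weight two which is square integrable at some finite place. There exist non-zero numbers $q_v(\sigma)$, $v\in J_F$, with the following property. Let $B'$ be a quaternion algebra to which $\sigma$ transfers. Let $\omega,\omega'$ be $\sigma$-isotypic holomorphic forms of top degree on a Shimura variety of $B'$, rational over $\overline{\mathbb Q}$. Then*
$$\int\omega\wedge\overline{\omega'}\ \in\ \overline{\mathbb Q}\cdot\prod_{v\in S_{B'}}q_v(\sigma).$$

**Theorem 4.4** (Theorem B). *After enlarging $N_0$ once, $\Lambda_K^\epsilon$ is algebraic and is a unit away from $N$, for all $N$, $K$ and $\epsilon$.*

**Proof :** It suffices to show that $\Lambda^\epsilon_{K_0}$ is algebraic. Indeed, we can then enlarge $N_0$ so that these finitely many numbers are units away from $N_0$, and the theorem follows from (4.1).

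Write $\sim$ for equality modulo $\overline{\mathbb Q}^\times$. By Prop. 4.2, $(\Lambda^\epsilon_{K_0})^2\sim\Lambda_{K_0}^\epsilon\Lambda_{K_0}^{-\epsilon}$. The torsion factors are rational. So we have to compare the products $c^\epsilon(Z)c^{-\epsilon}(Z)$ for $Z=X_{K_0}$ and $Z=C_{K_0}$.

The space $\bar H^s\otimes\mathbb Q$ is identified with the annihilator of $U^s$ under the Poincaré pairing. Each $\iota_w$ reverses the orientation, so this pairing puts the parts of signs $\epsilon$ and $-\epsilon$ in perfect duality. The Hodge star is an isometry between them. Hence $R(\bar H^{s,\epsilon})R(\bar H^{s,-\epsilon})$ is rational.

Let $\omega_1,\dots,\omega_h$ be the basis of $H^0(Z,\Omega^s)$ which is Serre dual to $(b_j)$. The trace map is $\pm(2\pi i)^{-s}\int$, so $\|\wedge b_j\|\cdot\|\wedge\omega_j\|\sim\pi^{sh}$. By (1.2),
$$c^\epsilon(Z)\,c^{-\epsilon}(Z)\sim\pi^{-2sh}\det\Big(\int_{Z(\mathbb C)}\omega_i\wedge\overline{\omega_j}\Big).$$

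Put $g=\sum m_{K_0}(\sigma)$, the sum being over the cuspidal $\sigma$ of parallel weight two. For $X_{K_0}$ we have $(s,h)=(d,g)$, and for $C_{K_0}$ we have $(s,h)=(1,dg)$. The powers of $\pi$ are therefore the same.

Over $\overline{\mathbb Q}$, the Gram determinant splits according to $\sigma$ and, for the curves, according to $v$. When $d$ is even, the representations with $m_{K_0}(\sigma)=0$ cancel in the formal difference defining $C_{K_0}$. All the representations which occur are square integrable at the places of $D'$, and $D'\neq\varnothing$ because $|D_B|\ge2$. By Theorem 4.3, both determinants are
$$\sim\ \prod_\sigma\prod_{v\in J_F}q_v(\sigma)^{m_{K_0}(\sigma)}.$$
Hence $\Lambda^\epsilon_{K_0}$ is algebraic. $\square$

### 4.4. Proof of Corollary 0.1.

Let $d$ be odd. The Néron model of $J$ away from $N$ is $\operatorname{Pic}^0(\mathcal C_K)$, and its Lie algebra is $H^1(\mathcal C_K,\mathscr O_{\mathcal C_K})$. The period lattice of $J$ at $v$ is $2\pi i\,H^1(C_{K,v},\mathbb Z)$. The Néron period $\Omega_J^\epsilon$ is the absolute value of the determinant of
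$$\bigoplus_v2\pi i\,H^1(C_{K,v},\mathcal O)^{\epsilon_v}\otimes\mathbb C\longrightarrow H^1(\mathcal C_K,\mathscr O_{\mathcal C_K})\otimes_{\mathbb Z}\mathbb C$$
in integral bases. Thus $\Omega_J^\epsilon=(2\pi)^{dg}c^\epsilon(C_K)$.

The Betti and coherent cohomology groups of a smooth curve are torsion free. The only correction factor for $C_K$ therefore comes from $\bar H^2$, whose order divides the product of the Euler characteristics of the components. Under the hypotheses, all the correction factors in Theorem 4.4 are prime to $p$. $\square$

**Remark 4.5.** The method sees a representation only through the numbers $m_K(\sigma)$. It cannot distinguish two forms which have the same restriction to every compact subgroup of $G(\mathbb A_f)$. This is why our results concern products of periods. The proof also does not make $N_0$ explicit.
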